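\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Expt}{\mathbb{E}}
\newcommand{\Ber}{\mathrm{Bernoulli}}
\newcommand{\mmse}{\mathsf{MMSE}}

\begin{document}

\title{An Optimal MS.\ E.\ Gerber's Lemma\\ for Every Erasure Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parskip 3pt

\maketitle

\begin{abstract}
Ordentlich and Shayevitz bounded the output entropy of a binary symmetric channel from below by the minimum mean squared error (MMSE) of predicting each input bit from the preceding ones. We let the predictor see each preceding bit only with probability $t$, and determine the best possible bound for every $t$, every crossover probability $\alpha$ and every value of the MMSE. In particular, their inequality holds with this larger prediction cost if and only if $t\geq(1-2\alpha)^2$. We further characterize all continuous uncertainty measures that can replace the MMSE, and find the optimal bound given both the MMSE and the entropy. These results contain Mrs.\ Gerber's Lemma, Samorodnitsky's strengthening of it, and two recent refinements of the latter. They imply that the mutual information of a linear code over a binary symmetric channel is at least $0.89$ times that over the erasure channel of the same capacity, improving on the known constant $0.72$. They also give lower bounds on the entropy rate of binary hidden Markov processes that are asymptotically tight for both high noise and rare transitions.
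\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\bX\in\{0,1\}^n$ be an arbitrary random vector, and let $\bY=\bX\oplus\bZ$ be the corresponding output of a binary symmetric channel (BSC), where $\bZ$ is i.i.d.\ $\Ber(\alpha)$ and independent of $\bX$. Throughout, $0<\alpha<\tfrac12$, logarithms are binary, $h$ is the binary entropy function, $h^{-1}$ is its inverse with values in $[0,\tfrac12]$, $a*b\triangleq a(1-b)+b(1-a)$, and
\begin{align}
C\triangleq 1-h(\alpha),\qquad \lambda\triangleq(1-2\alpha)^2.\nonumber
\end{align}
The classical lower bound on $H(\bY)$ is Mrs.\ Gerber's Lemma (MGL)~\cite{wz73},
\begin{align}
\frac1n H(\bY)\geq h\left(\alpha*h^{-1}\left(\frac{H(\bX)}{n}\right)\right).\label{eq:MGL}
\end{align}
Ordentlich and Shayevitz~\cite{os15} proved the counterpart
\begin{align}
\frac1n H(\bY)\geq h(\alpha)+\left(1-h(\alpha)\right)4\frac{\overline{\mmse}(\bX)}{n},\label{eq:OS}
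\end{align}
where $\overline{\mmse}(\bX)$ is the total minimum mean squared error (MMSE) of predicting the bits of $\bX$ one after another, in the least favorable order. Neither of these bounds dominates the other.

Later progress came from erasures. Let $S_t\subseteq\{1,\ldots,n\}$ contain each coordinate with probability $t\in(0,1]$, independently of the other coordinates and of $(\bX,\bZ)$, and set $H_t(\bX)\triangleq H(\bX_{S_t}|S_t)$. Samorodnitsky's inequality~\cite{sam16}, in the form given in~\cite{ord16} (see also~\cite{pw17}), strengthens~\eqref{eq:MGL} to
\begin{align}
\frac1n H(\bY)\geq h\left(\alpha*h^{-1}\left(\frac{H_\lambda(\bX)}{\lambda n}\right)\right).\label{eq:Sam}
\end{align}
Kougang-Yombi and H\k{a}z{\l}a~\cite{kh24} obtained a bound in terms of $H_t(\bX)$ for every $t$, and Erez, Ordentlich and Shamai~\cite{eos24} improved~\eqref{eq:Sam} for inputs that are uniform on a linear code. Here we find the exact relation between $H(\bY)$ and the cost of predicting $\bX$ from a partially erased past. All of the above bounds follow from it.

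Let $T_i=X_i$ if $i\in S_t$, and $T_i=\,?$ otherwise. For a permutation $\pi$ of the coordinates, put
\begin{align}
P_i^{\pi,t}\triangleq\Pr\left(X_{\pi(i)}=1|T_{\pi(1)},\ldots,T_{\pi(i-1)}\right),\label{eq:defP}
\end{align}
and define the \emph{worst-case MMSE at sampling rate $t$} by
\begin{align}
\overline{\mmse}_t(\bX)\triangleq\max_\pi\sum_{i=1}^n\Expt\left(P_i^{\pi,t}(1-P_i^{\pi,t})\right).\label{eq:defMMSE}
\end{align}
For $t=1$ this is the quantity in~\eqref{eq:OS}, and it can only grow as $t$ decreases. Finally, let
\begin{align}
J(p)&\triangleq h(\alpha*p)-h(\alpha),\nonumber\\
\kappa(t)&\triangleq\min_{0\leq p\leq 1/2}\left\{J(p)+t\left(1-h(p)\right)\right\}.\label{eq:kappa}
\end{align}
We can now state the main result.

\begin{theorem}\label{thm:main}
For every $t\in(0,1]$ and every $\bX\in\{0,1\}^n$,
\begin{align}
\frac1n H(\bY)\geq h(\alpha)+\kappa(t)\,4\frac{\overline{\mmse}_t(\bX)}{n},\label{eq:main}
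\end{align}
where $\kappa(t)=1-h(\alpha)$ if and only if $t\geq(1-2\alpha)^2$. The bound is optimal at every point: for all $\alpha$, $t$ and $m\in[0,1]$ there is a sequence of inputs along which, as $n\to\infty$,
\begin{align}
4\frac{\overline{\mmse}_t(\bX)}{n}\to m,\qquad \frac{H(\bY)}{n}\to h(\alpha)+\kappa(t)m.\nonumber
\end{align}
\end{theorem}

Thus~\eqref{eq:OS} survives, with the same constant, when a fraction $4\alpha(1-\alpha)$ of the past is hidden from the predictor, and it fails for any larger fraction. The gain can be an arbitrarily large factor. If $\bX$ consists of $n$ copies of one fair bit, then $I(\bX;\bY)=H(\bY)-nh(\alpha)$ tends to $1$. The bound~\eqref{eq:OS} gives only $I(\bX;\bY)\geq C$. The bound~\eqref{eq:main} gives $\frac{\kappa(t)}{t}(1-(1-t)^n)$, which tends to $1$ for $t=n^{-1/2}$ by Lemma~\ref{lem:mmse} below.

One may ask whether a measure of uncertainty other than the variance does better. The next theorem gives the complete answer. For $p\in[0,1]$ let
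\begin{align}
g_t(p)\triangleq\min_{0\leq r\leq\min\{p,1-p\}}\left\{J(r)+t\left(h(p)-h(r)\right)\right\},\label{eq:defg}
\end{align}
so that $g_t\geq0$ and $g_t(\tfrac12)=\kappa(t)$.

\begin{theorem}\label{thm:all}
Let $t\in(0,1]$ and let $g:[0,1]\to\RR$ be continuous. The inequality
\begin{align}
H(\bY)\geq nh(\alpha)+\sum_{i=1}^n\Expt g\left(P_i^{\pi,t}\right)\label{eq:all}
\end{align}
holds for all $n$, $\bX$ and $\pi$ if and only if $g\leq g_t$ on $[0,1]$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:extensions} gives the optimal bound in terms of the MMSE and the entropy together, and extends the results to adaptive sampling and to arbitrary memoryless channels. In Section~\ref{sec:comparison} we recover the earlier bounds and improve the constant of~\cite{eos24} for linear codes. Section~\ref{sec:HMM} treats hidden Markov processes.

\section{Proofs}
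\label{sec:proof}

We first solve a scalar problem, then lift the solution to vectors, and finally build inputs that meet the resulting bound. The tools are classical. The scalar problem is a convex envelope computation as in~\cite{ww75}, for a function whose shape was studied in~\cite{nair10,kh24}. The lifting uses the chain rule decomposition behind the entropy characterization of K\"orner and Marton~\cite{km77},~\cite[Ch.~15]{ck11}, and the extremal inputs rely on Wyner's soft covering idea~\cite{wyner75}. All steps are proved in full.

\begin{lemma}\label{lem:scalar}
The minimum in~\eqref{eq:kappa} is attained at a unique point $p_t\in(0,\tfrac12]$, and $p_t=\tfrac12$ if and only if $t\geq\lambda$. We have
\begin{align}
g_t(p)=\begin{cases}\kappa(t)-t(1-h(p)) & p_t\leq p\leq 1-p_t\\ J(p)&\text{otherwise.}\end{cases}\label{eq:gexplicit}
\end{align}
Moreover, if $X\sim\Ber(p)$ and $Y$ is the BSC output for $X$, then
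\begin{align}
g_t(p)=\min_{U}\left\{I(X;Y|U)+tI(X;U)\right\},\label{eq:variational}
\end{align}
where $U$ ranges over finite-valued random variables such that $U-X-Y$ is a Markov chain.
\end{lemma}

\begin{proof}
Let $f(p)\triangleq J(p)-th(p)$, which is symmetric about $\tfrac12$. With $x=(1-2p)^2$,
\begin{align}
f''(p)=4\log(e)\,\frac{t-\lambda+\lambda(1-t)x}{(1-x)(1-\lambda x)}.\nonumber
\end{align}
If $t\geq\lambda$, then $f$ is strictly convex and $p_t=\tfrac12$. If $t<\lambda$, then on $(0,\tfrac12)$ the function $f$ is first strictly convex and then strictly concave. Since $f'(\tfrac12)=0$, the derivative is positive on the concave part. Since $f'(0^+)=-\infty$, it has exactly one zero $p_t\in(0,\tfrac12)$, which lies in the convex part. In both cases $f$ is convex and strictly decreasing on $[0,p_t]$, strictly increasing on $[p_t,\tfrac12]$, and $f'(p_t)=0$. This gives $\kappa(t)=t+f(p_t)$ and~\eqref{eq:gexplicit}.

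The function $\check f\triangleq g_t-th$ equals $f(p_t)$ on $[p_t,1-p_t]$ and equals $f$ elsewhere. It is therefore convex and at most $f$. Writing $P_U=\Pr(X=1|U)$, Jensen's inequality yields
\begin{align}
I(X;Y|U)+tI(X;U)&=th(p)+\Expt f(P_U)\nonumber\\
&\geq th(p)+\check f(p)=g_t(p).\nonumber
\end{align}
If $p_t<p<1-p_t$, equality holds for a binary $U$ with $P_U\in\{p_t,1-p_t\}$. Otherwise it holds for a constant $U$.
\end{proof}

The next lemma relates $g_t$ to the variance. For $t=1$ its first claim is the scalar inequality of~\cite{os15}.

\begin{lemma}\label{lem:mmse}
For all $p\in[0,1]$ and $t\in(0,1]$,
\begin{align}
g_t(p)\geq\kappa(t)\,4p(1-p).\label{eq:gmmse}
\end{align}
Furthermore, $\delta(t)\triangleq t-\kappa(t)$ satisfies $0<\delta(t)\leq t^2/(4C)$.
\end{lemma}

\begin{proof}
We use the Taylor expansion
\begin{align}
\phi(x)\triangleq 1-h\left(\frac{1-\sqrt x}{2}\right)=\sum_{k=1}^\infty c_kx^k,\label{eq:phi}
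\end{align}
where $c_k=\frac{\log(e)}{2k(2k-1)}>0$. For $x=(1-2p)^2$ let $\Phi(x)\triangleq\kappa(t)-g_t(p)$, and let $x_t=(1-2p_t)^2$. By~\eqref{eq:gexplicit},
\begin{align}
\Phi(x)=\begin{cases}t\phi(x)&0\leq x\leq x_t\\ \phi(\lambda x)-(C-\kappa(t))&x_t\leq x\leq1.\end{cases}\label{eq:Phi}
\end{align}
Both pieces are convex. If $x_t>0$, their derivatives agree at $x_t$ because $f'(p_t)=0$. Hence $\Phi$ is convex. As $\Phi(0)=0$ and $\Phi(1)=\kappa(t)$, we get $\Phi(x)\leq\kappa(t)x$, which is~\eqref{eq:gmmse}.

Next, $\delta(t)=-f(p_t)>0$. Let $v=4p_t(1-p_t)$. The case $t=1$ of~\eqref{eq:gmmse} reads $J(p)\geq C\cdot4p(1-p)$. Together with the standard bound $h(p)\leq2\sqrt{p(1-p)}$, it gives $\delta(t)\leq t\sqrt v-Cv\leq t^2/(4C)$.
\end{proof}

We now pass to vectors. The auxiliary variable in~\eqref{eq:variational} will be the BSC output on the coordinates that have not yet been visited.

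\begin{lemma}\label{lem:vector}
For every $\bX$, $\pi$ and $t$,
\begin{align}
I(\bX;\bY)\geq\sum_{i=1}^n\Expt g_t\left(P_i^{\pi,t}\right).\nonumber
\end{align}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $j=\pi(1)$, and let $\bX',\bY'$ be the vectors $\bX,\bY$ with coordinate $j$ deleted. Since the channel is memoryless,
\begin{align}
I(\bX;\bY)=I(X_j;Y_j|\bY')+I(\bX';\bY').\nonumber
\end{align}
Since $T_j-\bX'-\bY'$ is a Markov chain,
\begin{align}
I(\bX';\bY')&=I(T_j;\bY')+I(\bX';\bY'|T_j)\nonumber\\
&=tI(X_j;\bY')+I(\bX';\bY'|T_j).\nonumber
\end{align}
Now $\bY'-X_j-Y_j$ is also a Markov chain, so~\eqref{eq:variational} with $U=\bY'$ gives
\begin{align}
I(\bX;\bY)\geq g_t\left(\Pr(X_j=1)\right)+I(\bX';\bY'|T_j).\label{eq:step}
\end{align}
Given any value of $T_j$, the channel from $\bX'$ to $\bY'$ is still a memoryless BSC. Applying the induction hypothesis to each conditional distribution of $\bX'$, and averaging over $T_j$, completes the proof.
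\end{proof}

\begin{remark}
For $t\geq\lambda$ we have $g_t=J$. In that range Lemma~\ref{lem:vector} also follows from the fact that the erasure channel is less noisy than the BSC~\cite{pw17}, and it is implicit in the derivation of~\eqref{eq:Sam} indicated in~\cite{ord16}. For $t<\lambda$ this ordering of the channels fails.
\end{remark}

For $t<\lambda$, i.i.d.\ inputs no longer meet the bound in general. We use instead inputs that look i.i.d.\ when sampled at rate $t$, but are clustered around a small codebook.

\begin{lemma}\label{lem:construction}
For every $p\in[0,1]$ and $t\in(0,1]$ there is a sequence of inputs $\bX\in\{0,1\}^n$ such that $\frac1nI(\bX;\bY)\to g_t(p)$ and, for every continuous $g$,
\begin{align}
\max_\pi\left|\frac1n\sum_{i=1}^n\Expt g\left(P_i^{\pi,t}\right)-g(p)\right|\to0.\label{eq:mimic}
\end{align}
\end{lemma}

\begin{proof}
For $p\in\{0,1\}$ take a constant vector. Otherwise, let $(U,X,Y)$ attain~\eqref{eq:variational}, and let $T$ be $X$ erased independently with probability $1-t$. Denote by $V$ the channel from $U$ to $T$ and by $Q$ the distribution of $T$. Put
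\begin{align}
R=I(U;T)=tI(X;U),\qquad N=\lceil2^{nR}\rceil.\nonumber
\end{align}
Draw $N$ codewords $\bU(1),\ldots,\bU(N)$ of length $n$, whose entries are independent copies of $U$. For a given codebook, generate $\bX$ by choosing a uniform index $K$ and passing $\bU(K)$ through the memoryless channel $P_{X|U}$.

For each codebook,
\begin{align}
I(\bX;\bY)\leq\log N+I(\bX;\bY|K).\label{eq:cloud}
\end{align}
As a function of the random codebook, $I(\bX;\bY|K)$ is $1/N$ times a sum of $nN$ i.i.d.\ variables in $[0,1]$. Its mean is $nI(X;Y|U)$ and its variance is at most $n$.

Next consider the divergence $D\triangleq D(P_{\bT}\|Q^n)$, which is also a function of the codebook. We bound its mean by the usual Jensen argument (see, e.g.,~\cite{hk13}). By symmetry we may assume that $K=1$. Let
\begin{align}
\Lambda\triangleq\log\frac{V^n(\bT|\bU(1))}{Q^n(\bT)},\nonumber
\end{align}
which is a sum of $n$ bounded i.i.d.\ variables with mean $R$. The other codewords are independent of $(\bU(1),\bT)$. Averaging over them inside the logarithm gives
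\begin{align}
\Expt D&=\Expt\log\frac{\sum_{k=1}^NV^n(\bT|\bU(k))}{N\,Q^n(\bT)}\leq\Expt\log\left(\frac{2^\Lambda}{N}+1\right)\nonumber\\
&\leq1+\Expt|\Lambda-nR|=O(\sqrt n).\nonumber
\end{align}
By the Markov and Chebyshev inequalities, for all large $n$ there is a codebook with
\begin{align}
D\leq n^{2/3},\qquad I(\bX;\bY|K)\leq nI(X;Y|U)+n^{2/3}.\nonumber
\end{align}
Fix such a codebook. Then~\eqref{eq:cloud} gives $I(\bX;\bY)\leq ng_t(p)+o(n)$.

Let $d(\cdot\|\cdot)$ denote the binary divergence. For every $\pi$, the chain rule and Pinsker's inequality give
\begin{align}
D=t\sum_{i=1}^n\Expt\, d\left(P_i^{\pi,t}\|p\right)\geq t\sum_{i=1}^n\Expt\left(P_i^{\pi,t}-p\right)^2.\nonumber
\end{align}
Since $D=o(n)$ and $g$ is bounded and continuous,~\eqref{eq:mimic} follows. Finally, Lemma~\ref{lem:vector} and~\eqref{eq:mimic} with $g=g_t$ give $I(\bX;\bY)\geq ng_t(p)-o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
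Since $H(\bY)=nh(\alpha)+I(\bX;\bY)$, the bound~\eqref{eq:main} follows from Lemmas~\ref{lem:vector} and~\ref{lem:mmse} upon maximizing over $\pi$. The expression minimized in~\eqref{eq:kappa} equals $C$ at $p=\tfrac12$, so by Lemma~\ref{lem:scalar} we have $\kappa(t)=C$ exactly when $t\geq\lambda$.

For optimality, take the input of Lemma~\ref{lem:construction} with $p=\tfrac12$ and length $\lfloor mn\rfloor$, and pad it with zeros to length $n$. The padding changes neither $I(\bX;\bY)$ nor $\overline{\mmse}_t(\bX)$. Hence $I(\bX;\bY)=\kappa(t)mn+o(n)$, and~\eqref{eq:mimic} gives $4\overline{\mmse}_t(\bX)=mn+o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If $g\leq g_t$, then~\eqref{eq:all} follows from Lemma~\ref{lem:vector}. Conversely, apply~\eqref{eq:all} to the inputs of Lemma~\ref{lem:construction}, divide by $n$ and let $n\to\infty$. This gives $g_t(p)\geq g(p)$ for every $p$.
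\end{proof}

\begin{remark}
For $m=1$, the extremal input in Theorem~\ref{thm:main} is a uniform word from a random code of rate $t(1-h(p_t))$, with i.i.d.\ $\Ber(p_t)$ noise added to it. For $t\geq\lambda$ this is just a vector of fair bits.
\end{remark}

\section{Extensions}
\label{sec:extensions}

We first find the best bound when both the entropy and the MMSE are known. By the chain rule, for every $\pi$,
\begin{align}
H_t(\bX)=I(\bX;\bT)=t\sum_{i=1}^n\Expt h\left(P_i^{\pi,t}\right).\label{eq:Ht}
\end{align}

\begin{theorem}\label{thm:joint}
Let $t\in(0,1]$ and suppose that $4\overline{\mmse}_t(\bX)<n$. There is a unique pair $\theta\in(0,1]$, $p\in[0,\tfrac12)$ such that
\begin{align}
\frac{H_t(\bX)}{tn}&=1-\theta+\theta h(p),\label{eq:joint1}\\
4\frac{\overline{\mmse}_t(\bX)}{n}&=1-\theta+\theta\cdot4p(1-p),\label{eq:joint2}
\end{align}
and for this pair
\begin{align}
\frac1nH(\bY)\geq h(\alpha)+(1-\theta)\kappa(t)+\theta g_t(p).\label{eq:joint3}
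\end{align}
Conversely, for every $(\theta,p)$ in this range there is a sequence of inputs along which the left-hand sides of~\eqref{eq:joint1}--\eqref{eq:joint3} converge to the right-hand sides.
\end{theorem}

In the excluded case $4\overline{\mmse}_t(\bX)=n$ we have $H_t(\bX)=tn$, and Theorem~\ref{thm:main} is already optimal.

\begin{proof}
Let $\pi$ attain~\eqref{eq:defMMSE}, and let $\xi=(1-2P_i^{\pi,t})^2$ for an independent uniform index $i$. Then $\Expt\xi>0$. The function $A(x)\triangleq\phi(x)/x$ is continuous and strictly increasing on $(0,1]$, with $A(1)=1$. Writing $x^*=(1-2p)^2$, equations~\eqref{eq:joint1} and~\eqref{eq:joint2} are equivalent to
\begin{align}
A(x^*)=\frac{\Expt\phi(\xi)}{\Expt\xi},\qquad\theta=\frac{\Expt\xi}{x^*}.\nonumber
\end{align}
Convexity gives $\phi(\Expt\xi)\leq\Expt\phi(\xi)\leq\Expt\xi$. Hence there is a unique solution $x^*$, and it lies in $[\Expt\xi,1]$. This proves the first claim.

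Let $B(x)\triangleq\Phi(x)/x$, which is continuously differentiable on $(0,1)$. We claim that $B\circ A^{-1}$ is concave, or equivalently that $B'/A'$ is non-increasing. By~\eqref{eq:Phi} this ratio equals $t$ for $x<x_t$, while for $x>x_t$
\begin{align}
\frac{B'(x)}{A'(x)}=\lambda^2\frac{A'(\lambda x)}{A'(x)}+\frac{C-\kappa(t)}{x^2A'(x)}.\nonumber
\end{align}
The function $A'$ is a power series with positive coefficients. It follows that $z\mapsto\log A'(e^z)$ is convex, so the first term is non-increasing. The second term is non-increasing because $\kappa(t)\leq C$. The claim follows.

Let $\tilde\Expt$ denote expectation after weighting by $\xi/\Expt\xi$. Then $\tilde\Expt A(\xi)=A(x^*)$, and Jensen's inequality gives
\begin{align}
\Expt\Phi(\xi)=\Expt\xi\cdot\tilde\Expt B(\xi)\leq\Expt\xi\cdot B(x^*)=\theta\Phi(x^*).\nonumber
\end{align}
By Lemma~\ref{lem:vector}, $\frac1nI(\bX;\bY)\geq\kappa(t)-\Expt\Phi(\xi)$, and~\eqref{eq:joint3} follows.

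For the converse, concatenate two independent inputs from Lemma~\ref{lem:construction}, one of length $\lfloor\theta n\rfloor$ with parameter $p$, and one of the remaining length with parameter $\tfrac12$. The quantities $H_t(\bX)$, $\overline{\mmse}_t(\bX)$ and $H(\bY)$ are additive over independent blocks, so the lemma and~\eqref{eq:Ht} give the three limits.
\end{proof}

Neither the order nor the sampling rate has to be fixed in advance. At step $i=1,\ldots,n$, a \emph{sampling strategy} selects an unvisited coordinate $\pi(i)$ and a rate $t_i\in(0,1]$, both as functions of its earlier observations. It then observes $X_{\pi(i)}$ with probability $t_i$, using fresh randomness, and observes an erasure otherwise. Let $P_i$ be the conditional probability that $X_{\pi(i)}=1$ given the first $i-1$ observations.

\begin{theorem}\label{thm:adaptive}
For every $\bX$ and every sampling strategy,
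\begin{align}
H(\bY)&\geq nh(\alpha)+\sum_{i=1}^n\Expt g_{t_i}(P_i)\nonumber\\
&\geq nh(\alpha)+4\sum_{i=1}^n\Expt\left(\kappa(t_i)P_i(1-P_i)\right).\nonumber
\end{align}
\end{theorem}

\begin{proof}
Apply~\eqref{eq:step} with $j=\pi(1)$ and $t=t_1$. Given the first observation, the remaining steps form a sampling strategy for $\bX'$, so the first inequality follows by induction. The second is~\eqref{eq:gmmse}.
\end{proof}

Finally, the characterization in Theorem~\ref{thm:all} is not special to the BSC. Let $W$ be a channel with finite input alphabet $\mathcal X$ and finite output alphabet. For a distribution $P$ on $\mathcal X$ define
\begin{align}
g_t^W(P)\triangleq\inf_U\left\{I(X;Y|U)+tI(X;U)\right\},\nonumber
\end{align}
where $X\sim P$, $Y$ is the output of $W$, $U$ is finite-valued, and $U-X-Y$ is a Markov chain. In the next theorem, $P_i^{\pi,t}$ denotes the conditional distribution of $X_{\pi(i)}$ given $T_{\pi(1)},\ldots,T_{\pi(i-1)}$.

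\begin{theorem}\label{thm:DMC}
Let $\bY$ be the output of the memoryless channel $W$, and let $g$ be a continuous function on the distributions on $\mathcal X$. The inequality $I(\bX;\bY)\geq\sum_i\Expt g(P_i^{\pi,t})$ holds for all $n$, $\bX\in\mathcal X^n$ and $\pi$ if and only if $g\leq g_t^W$.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem:vector} uses only memorylessness and~\eqref{eq:variational}, which is now a definition. This gives sufficiency.

For necessity, run the construction of Lemma~\ref{lem:construction} with $X\sim P$ and an arbitrary finite-valued $U$. The variance bound becomes $n\log^2|\mathcal X|$, and Pinsker's inequality gives $\sum_i\Expt\|P_i^{\pi,t}-P\|_1^2=o(n)$. The other estimates are unchanged, and together they yield $g(P)\leq I(X;Y|U)+tI(X;U)$. Now take the infimum over $U$.
\end{proof}

\section{Comparison with Mrs.\ Gerber's Lemma and Its Refinements}
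\label{sec:comparison}

Each bound mentioned in the introduction is obtained by relaxing Theorem~\ref{thm:all}.

\emph{The bounds~\eqref{eq:MGL}--\eqref{eq:Sam}.} For $t\geq\lambda$, Theorem~\ref{thm:all} reads $H(\bY)\geq\sum_i\Expt h(\alpha*P_i^{\pi,t})$. The function $u\mapsto h(\alpha*h^{-1}(u))$ is strictly convex~\cite{wz73}. Jensen's inequality and~\eqref{eq:Ht} therefore give~\eqref{eq:MGL} for $t=1$ and~\eqref{eq:Sam} for $t=\lambda$. The bound~\eqref{eq:OS} is the case $t=1$ of Theorem~\ref{thm:main}.

In the same range of $t$, Theorem~\ref{thm:joint} takes the form
\begin{align}
\frac1nH(\bY)\geq1-\theta+\theta h(\alpha*p).\label{eq:jointsimple}
\end{align}
For $t=1$ this uses only $H(\bX)$ and $\overline{\mmse}(\bX)$. It is at least as strong as both~\eqref{eq:MGL} and~\eqref{eq:OS}, and by strict convexity it is strictly stronger than both whenever $\theta<1$ and $p>0$. For $t=\lambda$ it is strictly stronger than~\eqref{eq:Sam} whenever $\theta<1$.

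\emph{The bound of Kougang-Yombi and H\k{a}z{\l}a.} In our notation, it is shown in~\cite{kh24} that
\begin{align}
I(\bX;\bY)\geq H_t(\bX)-n\delta(t).\label{eq:KH}
\end{align}
This is~\eqref{eq:all} for $g=th-\delta(t)$. By the proof of Lemma~\ref{lem:scalar},
\begin{align}
g_t(p)\geq th(p)-\delta(t),\label{eq:tangent}
\end{align}
with strict inequality outside $[p_t,1-p_t]$. Thus~\eqref{eq:KH} charges a loss of $\delta(t)$ to every coordinate, whereas Theorem~\ref{thm:all} charges less to well predicted coordinates, and nothing to those that are determined by the sampled past.

\emph{Linear codes.} Let $\bX$ be uniform on a coset of a binary linear code. Erez, Ordentlich and Shamai~\cite{eos24} proved that $I(\bX;\bY)\geq\frac C\lambda H_\lambda(\bX)$. Combining this with the classical more capable ordering, they compared the BSC to the erasure channel of the same capacity:
\begin{align}
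\frac C\lambda H_C(\bX)\leq I(\bX;\bY)\leq H_C(\bX).\label{eq:EOS}
\end{align}
The infimum of $C/\lambda$ over $\alpha$ is $\frac{\log(e)}2\approx0.72$. The following corollary contains their first inequality as the case $t=\lambda$, and improves~\eqref{eq:EOS} for every $\alpha$.

\begin{corollary}\label{cor:linear}
If $\bX$ is uniform on a coset of a binary linear code, then for every $t\in(0,1]$
\begin{align}
I(\bX;\bY)\geq\frac{\kappa(t)}{t}H_t(\bX).\nonumber
\end{align}
For $t=C$ the constant satisfies $\kappa(C)/C>\max\{C/\lambda,\,0.89\}$.
\end{corollary}

\begin{proof}
Given any set of its coordinates, $\bX$ is uniform on an affine space. Hence $P_i^{\pi,t}\in\{0,\tfrac12,1\}$. At these points $4p(1-p)=h(p)$, so~\eqref{eq:Ht} gives $4t\,\overline{\mmse}_t(\bX)=H_t(\bX)$, and the inequality is~\eqref{eq:main}.

The ratio $\kappa(t)/t=\min_p\{J(p)/t+1-h(p)\}$ is strictly decreasing in $t$, because $J(p_t)>0$. Since $C=\phi(\lambda)<\lambda$, we get $\kappa(C)/C>\kappa(\lambda)/\lambda=C/\lambda$. Next, $J(p)\geq C\cdot4p(1-p)$ gives
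\begin{align}
\frac{\kappa(C)}C\geq1-\max_{0\leq x\leq1}\left(x-\phi(x)\right).\nonumber
\end{align}
The function $x-\phi(x)$ is concave, and $\phi'(x)=\frac1{4\sqrt x}\log\frac{1+\sqrt x}{1-\sqrt x}$. Thus $\phi'(0.8^2)=\frac{\log 9}{3.2}\in(0.99,1)$ and $\phi'(0.82^2)>\frac{\log10}{3.28}>1$, so the maximizer lies in $[0.8^2,0.82^2]$. Using the tangent at $0.8^2$ and $h(0.1)<0.4691$, the maximum is at most
\begin{align}
h(0.1)-0.36+0.01\left(0.82^2-0.8^2\right)<0.11,\nonumber
\end{align}
as required.
\end{proof}

\begin{remark}
For $t<\lambda$ the extremal inputs of Theorem~\ref{thm:main} are not linear codes. We do not determine the best constant within the class of linear codes.
\end{remark}

\section{Application: Entropy Rate of a Binary Hidden Markov Process}
\label{sec:HMM}

Let $\{X_i\}$ be the stationary symmetric binary Markov chain with transition probability $0<q<\tfrac12$, and let $\overline H(Y)$ be the entropy rate of the BSC output. Two input samples at distance $k$ differ with probability $q^{*k}=\frac{1-(1-2q)^k}{2}$. We write $G_t$ for a geometric random variable with $\Pr(G_t=k)=t(1-t)^{k-1}$, $k\geq1$.

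\begin{theorem}\label{thm:HMM1}
For every $t\in(0,1]$,
\begin{align}
\overline H(Y)\geq h(\alpha)+\Expt g_t\left(q^{*G_t}\right).\label{eq:HMM1}
\end{align}
In particular, with $r=(1-2q)^2$ and $c_k$ as in~\eqref{eq:phi},
\begin{align}
\overline H(Y)&\geq\Expt h\left(\alpha*q^{*G_\lambda}\right)=1-\sum_{k=1}^\infty\frac{c_k\lambda^{k+1}r^k}{1-(1-\lambda)r^k}.\label{eq:HMM2}
\end{align}
\end{theorem}

\begin{proof}
Use Theorem~\ref{thm:all} with the identity permutation. By the Markov property, $P_i^{\pi,t}$ depends only on the last unerased sample and on its distance from $i$. This distance converges in distribution to $G_t$ as $i\to\infty$. Since $g_t$ is bounded and symmetric about $\tfrac12$, we obtain~\eqref{eq:HMM1}. For~\eqref{eq:HMM2} take $t=\lambda$, and use $h(\alpha*q^{*j})=1-\phi(\lambda r^j)$ together with $\Expt z^{G_\lambda}=\frac{\lambda z}{1-(1-\lambda)z}$.
\end{proof}

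By~\eqref{eq:tangent}, the bound~\eqref{eq:HMM1} is, for each $t$, at least the bound $h(\alpha)+t\Expt h(q^{*G_t})-\delta(t)$ of~\cite{kh24}. By strict convexity,~\eqref{eq:HMM2} is strictly larger than the bound $h(\alpha*h^{-1}(\Expt h(q^{*G_\lambda})))$ of~\cite{ord16}.

The difference is visible in the very noisy regime, where $q$ is fixed and $\lambda\to0$. There it is shown in~\cite{ord16} that $1-\overline H(Y)\leq\lambda^2\sum_{k\geq1}c_k\frac{r^k}{1-r^k}+o(\lambda^2)$. The bound~\eqref{eq:HMM2} keeps only the first term of this sum:
\begin{align}
1-\overline H(Y)\leq c_1\frac{r}{1-r}\lambda^2+O(\lambda^3).\label{eq:noisy}
\end{align}
This coefficient is the true one. To see it, let $\sigma_i=(-1)^{Y_i}$, so that $\Expt\sigma_i\sigma_j=\lambda(1-2q)^{|i-j|}$ for $i\neq j$. Let $\mu=\Expt(\sigma_0|\sigma_{-1},\ldots,\sigma_{-N})$ and $L=\lambda\sum_{k=1}^N(1-2q)^k\sigma_{-k}$. Then $1-\overline H(Y)\geq\Expt\phi(\mu^2)\geq c_1\Expt\mu^2$, and
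\begin{align}
\Expt\mu^2\geq2\Expt(\sigma_0L)-\Expt L^2\geq\lambda^2\sum_{k=1}^Nr^k-\frac{\lambda^3}{4q^2}.\nonumber
\end{align}
Letting $N\to\infty$ shows that~\eqref{eq:noisy} holds with equality.

\subsection{Bound Based on a Varying Sampling Rate}

When transitions are rare, it pays to predict from both sides, as observed in~\cite{os15}, and also to increase the sampling rate gradually. Reveal each sample $X_i$, $i\neq0$, independently with probability $\tau$, and let $\Pi_\tau$ be the conditional probability that $X_0=1$ given the revealed samples and their positions. It depends only on the nearest revealed sample on each side. Their distances from the origin are independent copies of $G_\tau$.

\begin{theorem}\label{thm:HMM2}
Let $t:(0,1]\to(0,1]$ be measurable, and let $\tau(s)=\int_0^st(u)\,du$. Then
\begin{align}
\overline H(Y)\geq h(\alpha)+\int_0^1\Expt g_{t(s)}\left(\Pi_{\tau(s)}\right)ds.\label{eq:HMM3}
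\end{align}
For $t(s)=s$ and fixed $\alpha$, the right-hand side is at least $h(\alpha)+h(q)-O(q)$ as $q\to0$.
\end{theorem}

\begin{proof}
Give the coordinates $1,\ldots,n$ independent uniform labels in $(0,1]$. Visit them in increasing order of their labels, and use the rate $t(s)$ for a coordinate with label $s$. Apply Theorem~\ref{thm:adaptive} for each realization of the labels, and average. Given that coordinate $i$ has label $s$, each other coordinate is revealed before it independently with probability $\tau(s)$. Dividing by $n$ and using bounded convergence gives~\eqref{eq:HMM3}.

Now let $t(s)=s$, so that $\tau=\tau(s)=s^2/2$. By~\eqref{eq:tangent} and $g_s\geq0$,
\begin{align}
g_s(p)\geq sh(p)-\min\{\delta(s),sh(p)\}.\label{eq:split}
\end{align}
Consider the first term. The strategy eventually reveals each coordinate independently with probability $\tfrac12$. Computing $H_{1/2}(\bX)$ by the chain rule, once in the order of the labels and once in the natural order, gives
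\begin{align}
\int_0^1s\,\Expt h(\Pi_\tau)\,ds=\lim_{n\to\infty}\frac{H_{1/2}(\bX)}n=\frac12\Expt h\left(q^{*G_{1/2}}\right).\nonumber
\end{align}
Since $kq-k^2q^2\leq q^{*k}\leq kq$, we have
\begin{align}
h(q^{*k})\geq q^{*k}\log\frac1{kq}\geq(kq-k^2q^2)\log\frac1q-kq\log k.\nonumber
\end{align}
As $\Expt G_{1/2}=2$, the first term of~\eqref{eq:split} contributes at least $q\log\frac1q-O(q)=h(q)-O(q)$.

It remains to show that the minimum in~\eqref{eq:split} contributes $O(q)$. Let $\mathcal D$ be the event that the two revealed neighbors of the origin differ. Then $\Pr(\mathcal D)\leq2q\,\Expt G_\tau=4q/s^2$. By Lemma~\ref{lem:mmse}, the contribution of $\mathcal D$ is at most
\begin{align}
\int_0^1\frac{4q}{s^2}\,\delta(s)\,ds\leq\frac qC.\nonumber
\end{align}
Let $\mathcal E$ be the event that $X_0$ differs from both neighbors, so that $\Pr(\mathcal E)\leq q^2/\tau^2$. The conditional probability of $\mathcal E$ given the revealed samples is $0$ on $\mathcal D$, and is $\Pi_\tau$ or $1-\Pi_\tau$ on $\mathcal D^c$. By concavity, $\Expt(h(\Pi_\tau)\mathbf 1_{\mathcal D^c})\leq h(\Pr(\mathcal E))$. Using $d\tau=s\,ds$ and substituting $\tau=qy$, the contribution of $\mathcal D^c$ is at most
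\begin{align}
q\int_0^\infty h\left(\min\left\{y^{-2},\tfrac12\right\}\right)dy.\nonumber
\end{align}
The integral is finite, which completes the proof.
\end{proof}

Since $\overline H(Y)\leq h(\alpha)+h(q)$, Theorem~\ref{thm:HMM2} is tight up to $O(q)$. The estimate $\overline H(Y)\geq h(\alpha)+h(q)-O(q)$ is due to Peres and Quas~\cite{pq11}, who proved it by an argument specific to hidden Markov chains. The bound obtained in~\cite{os15} from~\eqref{eq:OS} is $h(\alpha)+(1-h(\alpha))h(q)(1-o(1))$. Sampling the past removes the factor $1-h(\alpha)$, so that an inequality valid for all inputs matches the specialized result.

\end{document}
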